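# Absence of Asymptotic Fractal Fluctuations in the Open Quantum Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the localized kicked rotator, the survival probability at time $t$ has been reported to be a fractal function of the flux, with dimension $D=2-\alpha/2=3/2$. We prove that this is not a long-time scaling law. For every kick strength, every Diophantine period and every sample size, the total variation of the normalized signal is at most a power of $\ln t$. Its box-counting exponent therefore tends to $1$ on all flux scales $t^{-\beta}$. If the correlation function has a linear cusp, as reported, the fluctuations must be strongly intermittent. The parameters of the original simulations are covered, and localization is not assumed.

---

Parametric fluctuations of an open quantum system reflect the way probability leaks out of it. When the classical decay is $t^{-\alpha}$, semiclassical theory predicts a signal resembling fractional Brownian motion, whose graph has dimension $D=2-\alpha/2$ [1,2]. Benenti, Casati, Guarneri and Terraneo [3] extended this rule numerically to the strongly localized kicked rotator, where a $1/t$ decay arises from interference alone [4]. They found $D\approx3/2$ for the survival probability as a function of flux. They also estimated that, in a sample of size $N$, the fractal range reaches down to flux scales of order $\max(1/t,1/N^2)$. In long samples it would then cover a number of decades proportional to $\ln t$.

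Later work supported this picture. An explanation through overlapping resonances was proposed in [5]. Scans in the kicking period gave dimensions of $1.6$–$1.7$ [6], and a finer numerical analysis found multifractal features [7]. For mixed systems, fractal fluctuations were distinguished from isolated resonances in [8]. We know of no rigorous result on the dimension in the localized regime.

In this Letter we show that the asymptotic dimension is $1$. The main tool is a bound on how much the survival probability of any finite open quantum map can oscillate when a parameter is varied.

Let $e_n$, $n\in\mathbb Z$, be the momentum basis. Let $V=e^{-if(\hat\theta)}$, with $f$ real analytic and $2\pi$-periodic, so that $|V_{nn'}|\le Ce^{-c|n-n'|}$. The standard rotator has $f=k\cos\theta$. Writing $\varphi=T\phi$ for the rescaled flux and dropping a global phase, the model of [3] is

$$U_\varphi=e^{-iT\hat n^2/2-i\varphi\hat n}\,V,\qquad A_N=\Pi_NU_\varphi\Pi_N,\qquad P=P_{N,\varphi}(t)=\|A_N^te_0\|^2. \tag{1}$$

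Here $\Pi_N$ projects on $0\le n\le N$, and $N=\infty$ is allowed. We call $T$ Diophantine if, for some $c>0$ and $\kappa\ge1$,

$$\operatorname{dist}(qT/2\pi,\mathbb Z)\ge c\,q^{-\kappa}\qquad\text{for all integers } q\ge1. \tag{2}$$

Almost every $T$ is Diophantine. So is the value $T=7/5$ used in [3], because $\pi$ has a finite irrationality measure [9].

We write $\mathrm{TV}$ for the total variation over a period of $\varphi$, and $\langle\cdot\rangle$ for the average over $\varphi$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants $C,c>0$ may change from line to line. For $t\ge2$ and $0<\varepsilon\le1$ we put $h=\ln(4t/\varepsilon)$.

**Theorem 1.** *Let $T$ satisfy (2), and put $\gamma=12(\kappa+1)(\kappa+4)+3$. There is $C=C(f,T)$ such that, for all $1\le N\le\infty$ and all $t$ and $\varepsilon$,*

$$\mathrm{TV}\,\ln(P+\varepsilon)\le Ch^\gamma. \tag{3}$$

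We first draw the consequences. Take $\varepsilon=t^{-p}$ with any fixed $p>1$, a floor far below the reported signal $1/t$. Then $h=O(\ln t)$. Since $|P'|=(P+\varepsilon)|\partial_\varphi\ln(P+\varepsilon)|$, the normalized signal $u=P/(\max_\varphi P+\varepsilon)$ has $\mathrm{TV}\,u\le Ch^\gamma$. The number of squares of side $\delta\le1$ needed to cover its graph thus lies between $2\pi/\delta$ and $C(\ln t)^\gamma/\delta$. For $\delta=t^{-\beta}$, with any $\beta>0$, the box-counting exponent tends to $1$, uniformly in $N$.

The algorithm of [3] cuts a flux interval $I$ into strips of width $\delta$. It defines $\mathcal N(\delta)$ as the sum of the oscillations of $P$ in the strips, divided by $\delta$. That sum increases under refinement, and it lies between $\operatorname{osc}_IP$ and the total variation of $P$ on $I$. Define the contrast $\rho=\operatorname{osc}_IP/(\max_IP+\varepsilon)$. For nested partitions with $\delta<\delta'$, the measured slope obeys

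$$1\le\frac{\ln[\mathcal N(\delta)/\mathcal N(\delta')]}{\ln(\delta'/\delta)}\le1+\frac{\ln(Ch^\gamma/\rho)}{\ln(\delta'/\delta)}. \tag{4}$$

If the contrast stays bounded below, a slope $3/2$ can persist for only $O(\ln\ln t)$ decades.

The correlation law reported in [3] itself keeps the contrast bounded below. Let $\mathcal C(\delta)=\langle P_\varphi P_{\varphi+\delta}\rangle$, and suppose $1-\mathcal C(\delta)/\mathcal C(0)\ge c_0>0$ for some $\delta$. Then

$$(\operatorname{osc}P)^2\ge2[\mathcal C(0)-\mathcal C(\delta)]\ge2c_0(\min P)^2.$$

Hence, on a full period, $\rho$ is bounded below in terms of $c_0$ whenever $\max P\ge\varepsilon$. Algebraic decay, correlations of non-vanishing amplitude, and $D=3/2$ over a power-law range of scales cannot all hold.

What fails is the Brownian inference from correlations to dimension. Let $S_q(\delta)=\langle|u_{\varphi+\delta}-u_\varphi|^q\rangle$. We have $S_1\le\delta\,\mathrm{TV}\,u/2\pi$ and $0\le u\le1$. Using Jensen's inequality for $q<1$, we get

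$$S_q(\delta)\le(Ch^\gamma\delta)^{\min(q,1)}\qquad(q>0). \tag{5}$$

Suppose that $S_2=\delta^{1+o(1)}$ along $\delta=t^{-\beta}$, which is the linear cusp. Then

$$S_q=\delta^{1+o(1)}\qquad\text{for every }q\ge1, \tag{6}$$

whereas Brownian motion gives $\delta^{q/2}$. Indeed, $S_2\le S_q\le S_1$ for $1\le q\le2$, and Hölder's inequality gives $S_q\ge S_2^{q-1}/S_1^{q-2}$ for $q>2$.

The proof of Theorem 1 has three steps:

(i) a variation bound that is polynomial in the number of states;

(ii) the absence of ballistic motion after averaging over the flux;

(iii) the reduction of any sample to one whose size is a power of $h$.

Step (i) is the central new estimate. It combines Karamata's approximation of a sharp time cutoff [10] with Dolzhenko's control of variation by rational approximants [11].

**Theorem 2.** *Let $A_\varphi$ be an $M\times M$ matrix polynomial in $e^{-i\varphi}$ of degree at most $d$, where $M\ge2$ and $d\ge1$. Assume $\|A_\varphi\|\le1$ for real $\varphi$. Let $\psi$ be a fixed unit vector and $P(t)=\|A_\varphi^t\psi\|^2$. Then, with an absolute constant $C$,*

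$$\mathrm{TV}\,\ln(P(t)+\varepsilon)\le C\,d\,M^5h^3. \tag{7}$$

We begin by bounding the loss per kick near time $t$.

**Lemma 1.** *Put $m=\lceil M^2h\rceil$ and $K=82M(m+1)$. If $t\ge K$, then for all $\varphi$ and all integers $s\ge t-t/K$,*

$$P(s)-P(s+1)\le\frac Kt\,(P(t)+\varepsilon). \tag{8}$$

*Proof.* Let $\Delta=(1-A^*A)^{1/2}$. The numbers $\|\Delta A^j\|_2^2=\|A^j\|_2^2-\|A^{j+1}\|_2^2$ are nonincreasing in $j$, and their sum is at most $M$. Thus $\|\Delta A^r\|^2\le M/(r+1)$, and

$$P(s)-P(s+1)=\|\Delta A^s\psi\|^2\le\frac M{r+1}P(s-r)\qquad(s\ge r). \tag{9}$$

Choose $r=\lfloor t/(2m+2)\rfloor$, which is at least $t/K$, and set $B=A^{2r}$. Let $\mathcal S$ be the spectral subspace of $B$ for the eigenvalues of modulus above $1-1/M$. The restriction of $B$ to $\mathcal S$ is a contraction whose determinant has modulus at least $(1-1/M)^M\ge1/4$. Therefore $\|B\xi\|\ge\|\xi\|/4$ on $\mathcal S$.

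Let $B_0$ be the compression of $B$ to $\mathcal S^\perp$. In Schur form it is a diagonal matrix of norm at most $1-1/M$ plus a strictly triangular matrix of norm at most $2$. Products containing $M$ strictly triangular factors vanish. Since $m\le t$,

$$\|B_0^m\|\le\sum_{j<M}\binom mj2^j(1-1/M)^{m-j}\le(4t)^Me^{-m/M}\le\sqrt\varepsilon .$$

The vector $\xi=A^{t-2r}\psi$ is $B^m$ applied to a vector of norm at most one. As $\mathcal S$ is invariant, the component of $\xi$ in $\mathcal S^\perp$ has norm at most $\sqrt\varepsilon$. It follows that $\|\xi\|\le4\|B\xi\|+5\sqrt\varepsilon$, and so $P(t-2r)\le41(P(t)+\varepsilon)$. Inserting this in (9) for $s\ge t-r$ proves (8). ∎

*Proof of Theorem 2.* Say that a real function has *order* at most $\nu$ if it is a ratio of trigonometric polynomials of degree at most $\nu$, with a denominator that never vanishes. Unless it is constant, such a function takes each value at most $2\nu$ times. If it is also positive, counting level crossings gives

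$$\mathrm{TV}\ln R\le2\nu\operatorname{osc}\ln R. \tag{10}$$

Orders add under sums and quotients. The function $P(t)$ has order at most $dt$, so (10) proves (7) when $t<4K$. Assume from now on that $t\ge4K$.

Let $\vartheta\in\{1,2,\dots,\infty\}$ be the exit time, defined by $\Pr(\vartheta>s)=P(s)$. Let $\mathcal L$ be the map $X\mapsto AXA^*$. For $0<x<1$,

$$\mathbb E\,x^\vartheta=1-(1-x)\sum_{s\ge0}x^sP(s)=1-(1-x)\operatorname{Tr}\big[(1-x\mathcal L)^{-1}(\psi\psi^*)\big]. \tag{11}$$

By Cramer's rule this has order at most $dM^2$, however close $x$ is to $1$.

Put $Y=e^{-1}-e^{-\vartheta/t}$, so that $P(t)=\Pr(Y>0)$. For an integer $1\le w\le t/4K$, let $a=w/5t$. Then $|\vartheta-t|\ge w$ implies $|Y|\ge a$.

Let $\mathsf T_j$ be the Chebyshev polynomial of degree $j=\lceil2h/a\rceil$, and define

$$\omega(y)=\mathsf T_j(1+a^2-y^2)^2,\qquad g(y)=\int_{-1}^y\omega\Big/\int_{-1}^1\omega .$$

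We have $\omega\le1$ for $a\le|y|\le1$, and $\omega\ge e^{2ja}/4$ for $|y|\le a/2$. So $g$ maps $[-1,1]$ into $[0,1]$. For $|y|\ge a$ it differs from the indicator of $y>0$ by at most $4e^{-2ja}/a\le\varepsilon/t$. Its degree is at most $Cht/w$.

Define $R_w=\mathbb E\,g(Y)$. By (11) it has order at most $CdM^2ht/w$. By Lemma 1,

$$|R_w-P(t)|\le\frac\varepsilon t+\Pr(|\vartheta-t|<w)\le\frac{2wK}t(P(t)+\varepsilon). \tag{12}$$

Let $w_*$ be the largest power of two not exceeding $t/4K$, and set $R_{1/2}=P(t)$. Then

$$\ln(P(t)+\varepsilon)=\ln(R_{w_*}+\varepsilon)+\sum_{w=1,2,4,\dots,w_*}\ln\frac{R_{w/2}+\varepsilon}{R_w+\varepsilon}.$$

By (12), the term indexed by $w$ has oscillation at most $12wK/t$. By (10), its variation is at most $CdM^2hK$, independently of $w$. There are at most $Ch$ such terms. The first term has oscillation at most $h$, and its argument has order at most $CdM^2hK$. The total variation is therefore at most $CdM^2h^2K\le CdM^5h^3$. ∎

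Steps (ii) and (iii) supply the confinement needed to remove the dependence on $N$. The localization theorems we could cite concern small kicks [12] or a nearest-neighbour substitute for the rotator [13]. We therefore prove what we need, as an auxiliary result for which we claim no priority.

Step (ii) uses Herman's subharmonicity method [14] and two classical results:

- The strong Szegő theorem [15]: the modulus of the $L\times L$ Toeplitz determinant of $e^{-if}$ tends to $e^{-\Omega}$, where $\Omega=\sum_{j\ge1}j|\hat f_j|^2$.
- The Weyl–Horn inequalities [16]: let $\mathsf m(B)=\sum_j\ln^+s_j(B)$, with $s_j$ the singular values. Then $\mathsf m(B)$ bounds the corresponding sum over the moduli of the eigenvalues, $\mathsf m(BB')\le\mathsf m(B)+\mathsf m(B')$, and $\mathsf m(1+B)\le\|B\|_1$.

We also use the covariance of the rotator under the shift $\Sigma e_n=e_{n+1}$:

$$\Sigma^{-n}U_\varphi\Sigma^n=e^{-i(Tn^2/2+\varphi n)}\,U_{\varphi+Tn}. \tag{13}$$

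**Lemma 2.** *As $j\to\infty$, $\;j^{-2}\langle\|\hat nU^je_0\|^2\rangle\to0$.*

*Proof.* Consider bounded measurable operator families with $\Sigma^{-1}b_\varphi\Sigma=b_{\varphi+T}$. They form an algebra with trace $\tau(b)=\langle b_{00}\rangle$. By (13), the map $b\mapsto U^*bU$ preserves both the algebra and $\tau$.

The algebra contains $F=U^*\hat nU-\hat n=-f'(\hat\theta)$. By the mean ergodic theorem, $(U^{-j}\hat nU^j-\hat n)/j$ converges in the norm $\tau(b^*b)^{1/2}$. Its limit $v$ is a self-adjoint family with $\|v\|\le\|f'\|_\infty$. It commutes with $U$ for almost every $\varphi$, and $\tau(vF)=\tau(v^2)$. We must show that $\tau(v^2)=0$.

Fix $a,\lambda>0$ and let $L\to\infty$. Let $\Pi$ and $\Pi_-$ project on $-L<n\le L$ and on $-L<n\le0$, respectively. Put

$$x=(\hat n-\tfrac12)/L,\qquad W=e^{-ax/L}\,\Pi U\Pi,\qquad \mathcal J=\sum_{\mu\in\operatorname{spec}W}\ln^+|\mu|,$$

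with eigenvalues counted by multiplicity. We bound $\langle\mathcal J\rangle$ from both sides.

For the lower bound, fix $|z|=1$ and consider $\zeta^{L^2}\det(1-z\zeta^{2\hat n-1}\Pi U_0\Pi)$. Multiplying each row $n\le0$ by $\zeta^{1-2n}$ shows that this is a polynomial in $\zeta$. Its modulus at $\zeta=0$ is $|\det\Pi_-V\Pi_-|$.

For $\zeta=\exp(-a/2L^2-i\varphi/2)$, the matrix $\zeta^{2\hat n-1}\Pi U_0\Pi$ equals $W$ up to a phase. Apply Jensen's inequality in $\zeta$, then Jensen's formula in $z$, then Szegő's theorem. This gives

$$\langle\mathcal J\rangle\ge a/2-\Omega-o(1). \tag{14}$$

For the upper bound, let $\chi=(1-|x|)_+$, $X=\chi v\chi$ and $\tilde X=UXU^*$. Since $v$ commutes with $U$ and $\|[V,\chi]\|\le C/L$, we have $\|\tilde X-X\|\le C/L$. Hence $e^{-\lambda X}Ue^{\lambda X}=(1+E)U$, where

$$E=\int_0^\lambda e^{-sX}(\tilde X-X)e^{s\tilde X}\,ds,\qquad\|E\|\le C_\lambda/L. \tag{15}$$

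The constant $C_\lambda$ does not depend on $a$.

For $G=x$ or $G=\Pi_-$, covariance gives

$$\langle\|[X,G]\|_2^2\rangle\le C\sum_j\langle|v_{j0}|^2\rangle\min(|j|,L)=o(L),$$

because $\sum_j\langle|v_{j0}|^2\rangle=\tau(v^2)<\infty$. These commutators have rank at most $2L$, so

$$\langle\|[X,x]\|_1\rangle+\langle\|[X,\Pi_-]\|_1\rangle=o(L). \tag{16}$$

As $X$ commutes with $\Pi$, the matrix $W$ is similar to

$$\big(e^{-\lambda X}e^{-ax/L}e^{\lambda X}e^{ax/L}\big)\cdot Z\cdot U\Pi,\qquad Z=e^{-ax/L}\,\Pi(1+E).$$

By (16), the first factor differs from the identity by $o(1)$ in mean trace norm. The last factor is a contraction. Thus $\langle\mathcal J\rangle\le\langle\mathsf m(Z)\rangle+o(1)$.

Put $b=L\,\Pi(E+E^*)\Pi/2$, so that $\|b\|\le C_\lambda$. On the range of $\Pi$ we have $ZZ^*=1+2(b-ax)/L+O(L^{-2})$ in norm. Therefore

$$\mathsf m(Z)\le L^{-1}\operatorname{Tr}Q(b-ax)+o(1),$$

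where $Q$ is the positive spectral projection of $b-ax$. With $q_n=\|(Q-\Pi_-)e_n\|\le1$,

$$\operatorname{Tr}(Q-\Pi_-)(b-ax)\le\sum_n(C_\lambda q_n-a|x_n|q_n^2)\le\sum_n\min\Big(C_\lambda,\frac{C_\lambda^2}{4a|x_n|}\Big).$$

Divided by $L$, the last sum converges to a number $\eta_\lambda(a)$, which tends to $0$ as $a\to\infty$. Also $-L^{-1}\operatorname{Tr}\Pi_-ax=a/2$. Hence

$$\langle\mathcal J\rangle\le a/2+\eta_\lambda(a)+\operatorname{Re}\langle\operatorname{Tr}\Pi_-E\rangle+o(1). \tag{17}$$

It remains to evaluate the trace. Replacing $e^{s\tilde X}$ by $e^{sX}$ in (15) changes it by $O(1/L)$. By (16), commuting $e^{sX}$ through $\Pi_-$ changes it by $o(1)$ on average. So

$$\langle\operatorname{Tr}\Pi_-E\rangle=\lambda\langle\operatorname{Tr}\Pi_-(\tilde X-X)\rangle+o(1).$$

Let $\Theta$ project on all $n\le0$. Replacing $\Pi_-$ by $\Theta$ costs at most $C\|(\Theta-\Pi_-)V\chi\|_2^2=O(L^{-2})$. Moreover,

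$$\operatorname{Tr}\Theta(\tilde X-X)=-\operatorname{Tr}XJ,\qquad J=V^*[V,\Theta].$$

The matrix $J$ does not depend on $\varphi$, and its entries are absolutely summable. Its translates add up to $V^*[\hat n,V]=F$. The entries of $X$ converge boundedly to those of $v$, and $\langle v\rangle$ is translation invariant. Consequently

$$\langle\operatorname{Tr}XJ\rangle\to\tau(vF)=\tau(v^2).$$

Comparing (14) with (17) now gives $\lambda\tau(v^2)\le\Omega+\eta_\lambda(a)$. Let $a\to\infty$, and then $\lambda\to\infty$. ∎

Step (iii) turns this weak statement into a bound valid at every flux. The idea of controlling a determinant through Weyl sums for traces is taken from Shi and Wen [13].

**Lemma 3.** *Assume (2), and let $\gamma_0=2(\kappa+1)(\kappa+4)$. If $L\ge C(\ln t)^{\gamma_0}$, then for all $\varphi$,*

$$|(A_L^s)_{n0}|\le Ce^{-cL}\qquad(0\le s\le t,\quad L/2\le n\le L). \tag{18}$$

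*Proof.* Put $\sigma=1/(2\kappa+2)$. We use Weyl's estimate in the form

$$\sup_\beta\Big|\sum_{n=0}^Le^{i(jTn^2/2+\beta n)}\Big|\le Cj^\kappa L^{1-\sigma}\qquad(j\ge1). \tag{19}$$

To see it, bound the square of the sum by $\sum_{|l|\le L}\min\{L+1,\operatorname{dist}(jlT/2\pi,\mathbb Z)^{-1}\}$. Split $l$ into blocks of length $H=\lceil L^{2\sigma}\rceil$. By (2), the points $jlT/2\pi$ in a block are $c(jH)^{-\kappa}$-separated modulo $1$. Each block thus contributes at most $Cj^\kappa L$, which gives (19).

The commutator $[\Pi_L,U]$ has bounded trace norm. By (13),

$$\operatorname{Tr}A_L^j=\sum_{n=0}^Le^{-ij(Tn^2/2+\varphi n)}\,(U^j_{\varphi+Tn})_{00}+O(j).$$

The flux derivative of $(U^j_\varphi)_{00}$ is at most $\sum_{s\le j}\|\hat nU^se_0\|\le Cj^2$. Its Fourier coefficients therefore have absolute sum at most $Cj^2$. Now (19) gives

$$|\operatorname{Tr}A_L^j|\le Cj^{\kappa+2}L^{1-\sigma}. \tag{20}$$

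Next take a large integer $m$ and put $y=4/m$. Analyticity of $f$ gives $\|e^{2y\hat n}Ue^{-2y\hat n}\|\le e^{Cy}$. Consider the probability distributions $\langle|(U^j)_{n0}|^2\rangle$ in $n$, for $j\le m$. Under them $e^{2yn}$ has a second moment bounded independently of $m$ and $j$. By Lemma 2, $yn\to0$ in probability as $m\to\infty$, uniformly in $j\le m$. We may therefore fix $m$ so that

$$\langle\|e^{y\hat n}U^je_0\|^2\rangle\le2\qquad(1\le j\le m). \tag{21}$$

Let $\tilde U=e^{y\hat n}Ue^{-y\hat n}$ and $B=\Pi_L\tilde U\Pi_L$. The matrix $B$ is similar to $A_L$, and $\tilde U$ also obeys (13). For $1\le j,j'\le m$,

$$\operatorname{Tr}B^{*j}B^{j'}=\sum_{n=0}^Le^{-i(j'-j)(Tn^2/2+\varphi n)}\,g_{jj'}(\varphi+Tn)+O(1),$$

where $g_{jj'}=(\tilde U^{*j}\tilde U^{j'})_{00}$ is continuous. For $j\ne j'$ the sum is $o(L)$, by (19) and uniform approximation of $g_{jj'}$ by trigonometric polynomials. For $j=j'$ it is at most $2L+o(L)$, by (21) and equidistribution of $Tn$. Both bounds are uniform in $\varphi$.

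Let $G(\zeta)=m^{-1}\sum_{j=1}^m\zeta^j$, and take $|z|=r=1-1/t$. The preceding bounds and (20) give

$$\|1-G(zB)\|_2^2\le L+2L/m+o(L).$$

Apply $s^2\le e^{s^2-1}$ to all singular values of $1-G(zB)$ but the smallest, as in Carleman's inequality. The result is

$$\|(1-G(zB))^{-1}\|\le\frac{e^{L/m+o(L)}}{|\det(1-Z)|},\qquad Z=G(zA_L). \tag{22}$$

We now bound this determinant from below. We have $\|Z\|\le r$. The coefficients of $G^j$ are nonnegative and sum to one, so (20) also holds for $\operatorname{Tr}Z^j$, with a larger constant. The function

$$\mathcal P(\zeta)=\operatorname{Re}\operatorname{Tr}\frac{1+\zeta Z}{1-\zeta Z}=L+1+2\operatorname{Re}\sum_{j\ge1}\zeta^j\operatorname{Tr}Z^j$$

is positive and harmonic for $|\zeta|<1/r$, and

$$-\ln|\det(1-Z)|=\int_0^1\frac{\mathcal P(s)-L-1}{2s}\,ds .$$

Put $\eta=L^{-1/\gamma_0}$. For $s\le1-\eta$, the integrand has modulus at most $CL^{1-\sigma}\eta^{-\kappa-3}=CL\eta$. In particular $\mathcal P(1-\eta)\le CL$. For $s\ge1-\eta$, Harnack's inequality then gives $\mathcal P(s)\le CL(\eta+1/t)/(1-rs)$. Integrating,

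$$-\ln|\det(1-Z)|\le CL\eta+CL(\eta+1/t)\ln(1+\eta t)\le CL^{1-1/\gamma_0}\ln t. \tag{23}$$

The polynomial $1-G(\zeta)$ is divisible by $1-\zeta$. Hence $\|(1-zB)^{-1}\|\le C\|(1-G(zB))^{-1}\|$. Undoing the similarity gives a factor $e^{-yn}\le e^{-2L/m}$. By (22) and (23),

$$|[(1-zA_L)^{-1}]_{n0}|\le\exp\big[-L/m+o(L)+CL^{1-1/\gamma_0}\ln t\big]\le e^{-L/2m}$$

once $L\ge C(\ln t)^{\gamma_0}$ with $C$ large enough. Cauchy's formula on $|z|=r$ gives (18), since $r^{-t}\le4$. ∎

*Proof of Theorem 1.* Let $L_0=\lceil C_1h^{\gamma_0}\rceil$, with $C_1$ large, and abbreviate $P_L=P_{L,\varphi}(t)$. For $N\le L_0$, Theorem 2 with $M=N+1$ and $d=N$ gives the bound $CL_0^6h^3\le Ch^\gamma$.

For $L\ge L_0$, Duhamel's formula, Lemma 3 and the decay of $V_{nn'}$ give

$$\|A_{L+1}^te_0-A_L^te_0\|\le\sum_{s<t}|(UA_L^s)_{L+1,0}|\le Cte^{-cL}.$$

The difference $P_{L+1}-P_L$ is a trigonometric polynomial of degree at most $(L+1)t$. By Bernstein's inequality, both it and its derivative are bounded by $CLt^2e^{-cL}$.

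Sum over $L\ge L_0$. For $C_1$ large enough and every $N>L_0$,

$$|P_N-P_{L_0}|\le\varepsilon/2,\qquad|P_N'-P_{L_0}'|\le\varepsilon/2.$$

This includes $N=\infty$, because $A_L\to A_\infty$ strongly. Therefore

$$|\partial_\varphi\ln(P_N+\varepsilon)|\le2\,|\partial_\varphi\ln(P_{L_0}+\varepsilon)|+1,$$

and integration gives (3). ∎

Theorem 2 also applies to variants of the model. It covers the kick $k|\cos\theta|$ studied in [3], with $d=N$. It covers scans in the period at zero flux [6], with variable $T/2$ and $d=N^2$. In both cases, when the contrast is bounded below, a fixed slope $D>1$ can last for at most $O(\ln N+\ln\ln t)$ decades. This is a rigorous counterpart of the finite-size cutoff estimated in [3]. It does not decide whether the value $13/8$ proposed there for $k|\cos\theta|$ holds on the half-line, since Lemma 3 requires an analytic kick.

A heuristic picture, not used above, shows how (6) could arise. A level of width $\Gamma\sim1/t$ contributes about $\Gamma e^{-\Gamma t}$ to $P$. At an avoided crossing with a much narrower level, this contribution changes by a finite factor over a flux range set by the coupling $w$. Exponential localization supplies comparably many couplings in each decade of $w$. The resulting peaks give $S_2\sim\sum_w\min(w,\delta^2/w)\sim\delta$, while their total variation is only a power of $\ln t$.

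In conclusion, the relation $D=2-\alpha/2$ does not describe the long-time fluctuations of the localized rotator. Their box-counting exponent tends to $1$ at every kick strength and every Diophantine period, uniformly in the sample size.

The result is asymptotic. Its constants are not explicit and its exponents are far from optimal. It therefore does not dispute the slopes measured in [3] at $N=250$ and $t\le10^4$, but shows that they cannot continue over the predicted range. We have not proved the $1/t$ decay, a lower bound on the contrast, or the linear cusp, and Theorem 1 uses none of them. A proof of the cusp would make (6) unconditional.

---

[1] R. Ketzmerick, Phys. Rev. B **54**, 10841 (1996).

[2] G. Casati, I. Guarneri, and G. Maspero, Phys. Rev. Lett. **84**, 63 (2000).

[3] G. Benenti, G. Casati, I. Guarneri, and M. Terraneo, Phys. Rev. Lett. **87**, 014101 (2001).

[4] G. Casati, G. Maspero, and D. L. Shepelyansky, Phys. Rev. Lett. **82**, 524 (1999).

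[5] I. Guarneri and M. Terraneo, Phys. Rev. E **65**, 015203(R) (2001).

[6] A. Tomadin, R. Mannella, and S. Wimberger, J. Phys. A **39**, 2477 (2006).

[7] A. Facchini, S. Wimberger, and A. Tomadin, arXiv:cond-mat/0610049.

[8] L. Hufnagel, R. Ketzmerick, and M. Weiss, Europhys. Lett. **54**, 703 (2001).

[9] K. Mahler, Indag. Math. **15**, 30 (1953).

[10] J. Karamata, Math. Z. **32**, 319 (1930).

[11] E. P. Dolzhenko, Dokl. Akad. Nauk SSSR **166**, 526 (1966).

[12] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[13] Y. Shi and L. Wen, arXiv:2611.18320.

[14] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[15] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, 1999), Ch. 5.

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 1.
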